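\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\good}{1_{\mathcal G}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Unbiased estimators and a sharp finite\\ de Finetti theorem for C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
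\maketitle

\begin{abstract}
\noindent Fritz and Lorenzin proved that a channel with infinitely many exchangeable outputs and one further output factors through a state space, for arbitrary C*-algebras and for both the minimal and the maximal tensor norm. We prove the finite version in the same generality. With $n$ exchangeable outputs, the factorization holds on any $k$ of them up to a completely bounded error $O(km/n)$, where $m$ is the dimension of the space of one-site observables under consideration. The bound is independent of the algebras, and it is optimal up to a universal constant. As a consequence, the entanglement of a finite-dimensional system with any number of others, measured in trace distance, has bounded sum.
\end{abstract}

\section{Introduction}

De Finetti theorems explain permutation symmetry in terms of conditional independence. For states on an infinite tensor power of a C*-algebra $A$, they go back to St{\o}rmer~\cite{St} and to Hulanicki and Phelps~\cite{HP}; see also~\cite{LGG}. Fritz and Lorenzin~\cite[Section~4.4]{FL} extended them to channels with an arbitrary input $C$ and an arbitrary additional output $B$: for either of the two standard tensor norms, such a channel factors uniquely through the state space of $A$. Their argument uses the extreme points of the set of infinitely exchangeable states, and it gives no estimate when only $n$ copies of $A$ are available.

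Here we obtain such an estimate and show that its order cannot be improved. Fix an operator system $E\subseteq A$ of dimension at most $m$, and test the factorization on $E^{\odot k}\odot B$. Then the worst-case error in completely bounded norm lies between two universal multiples of
\[
\min\{1,\;km/n\}\qquad\text{for all }1\le k\le n\text{ and }m\ge4
\]
(Theorems~\ref{thm:cat} and~\ref{thm:lower}). Letting $n\to\infty$ recovers the theorem of~\cite{FL}. The lower bound also shows that some restriction on the observables is unavoidable.

\paragraph*{Finite de Finetti theorems.}
The classical finite theorem is due to Diaconis and Freedman~\cite{DF}. For the matrix algebra $A=\Mat_d$, Christandl, K\"onig, Mitchison and Renner~\cite{CKMR} obtained the error $O(kd^2/n)$, also with an additional system. Chiribella~\cite{Ch} treated channels, and~\cite{YBD} gives an operator inequality form. Recently Jeronimo, Wu and Xu~\cite{JWX} found the optimal order $kd/n$ for states without an additional system, a case that we do not improve. Our lower bound shows that $kd^2/n$ is the correct order as soon as $B$ or $C$ is unrestricted. Our upper bound replaces $d^2=\dim A$ by the number of observables, so that it remains meaningful in infinite dimension.

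Bounds independent of $\dim A$ were known for finitely many fixed local measurements~\cite{CT}. With a quantum system $B$, those that we know of decay like $n^{-1/2}$. For $k=1$ and $B$ a matrix algebra, \cite{JWX} gives $O(\sqrt{\dim B/n})$; see~\cite{QR} for related estimates. Corollary~\ref{cor:mono} replaces this bound by its square. Zeiss, Ko{\ss}mann, Schwonnek and Pl\'avala~\cite{ZKSP} proved a rate $O(n^{-1/2})$ for $k=1$ in the wider setting of convex bodies, which we improve to $O(1/n)$ in Appendix~\ref{sec:cones}.

\paragraph*{Unbiased estimators.}
The usual proof for $\Mat_d$ integrates over coherent states, which a general operator system does not provide. We construct instead a measurement on $n$ copies that estimates a state on $E$ without bias, and whose outputs on two disjoint blocks agree up to $O(m/n)$ in a variant of the squared Bures distance~\cite{Bu}. The theorem then follows from a second-order Taylor expansion.

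Several ingredients are borrowed. Weak collective measurements of many observables are used in shadow tomography~\cite{AR,Si}, and adapting a measurement to a preliminary estimate is standard in quantum statistics~\cite{GM}. We choose the observables by the determinant argument of Kiefer and Wolfowitz~\cite{KW}, and we split the measurement record into a posterior mean and a martingale as in quantum filtering~\cite{BHJ}. The additional steps are a compensation for the disturbance, and a comparison of two simultaneous runs that works on entangled inputs.

\subsubsection*{Overview}
Section~\ref{sec:distance} introduces the distance, and Section~\ref{sec:est} constructs the estimators. Section~\ref{sec:main} contains the de Finetti theorem, its consequences and the lower bound. Appendix~\ref{sec:cones} treats convex bodies.

\subsubsection*{Prerequisites}
We use basic facts on completely positive maps and C*-tensor products~\cite{BO}. Algebras and representations are unital and nonzero, and maps are written in the operator algebra direction. The symbol $\odot$ is the algebraic tensor product, while $\otimes$ is its minimal or maximal completion, with the same choice throughout a statement.

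The copies of $A$ in $A^{\otimes n}\otimes B$ are called \emph{sites}, and $\Sym$ is the average over their permutations. A map $\phi$ is \emph{exchangeable} if $\phi\circ\Sym=\phi$. We write $a^{(i)}$ for $a\in A$ placed at site $i$, and $\overline a=\frac1n\sum_ia^{(i)}$. The notation $\lesssim$ hides only a universal constant, which we do not try to optimize.

\section{A distance between functionals}\label{sec:distance}

Throughout, $E\subseteq A$ is a self-adjoint subspace of finite dimension $m$ containing $1$. Let $V$ be the real space of self-adjoint functionals on $E$, with the dual norm, and let $K\subseteq V$ be the set of states. For each $x\in V$ we fix a nearest point $x^\circ\in K$. Since an unbiased estimate need not be positive, we need a distance that is defined on all of $V$.

\subsection{Definition and basic properties}

For vectors $z,w$ in a representation of $A$, define $[z,w]\in V$ by
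\[
[z,w](e)=\tfrac12\big(\ip{z,ew}+\ip{w,ez}\big),
\]
and put $[z]=[z,z]$. Note that $\norm{[z,w]}\le\norm z\norm w$.

\begin{definition}
For $x,y\in V$, let
\[
D(x,y)=\inf\big\{\norm{z-w}^2+\norm{x-[z]}+\norm{y-[w]}\big\},
\]
where $z,w$ range over pairs of vectors in a common representation of $A$.
\end{definition}

\begin{lemma}\label{lem:D}
Let $x,x',y\in V$.
\begin{enumerate}
\item $D$ is symmetric, positively homogeneous and subadditive on $V\times V$, and $D(x,y)\le\norm x+\norm y$. In particular it is convex, and $1$-Lipschitz in each argument.
\item $D(x,x')\le3D(x,y)+3D(y,x')$.
\item $D(x+2[z,w],x)\le2\norm w^2+2\norm{x-[z]}$ for all $z,w$.
\item $y(\ell)\le2x(\ell)+2\norm\ell D(x,y)$ for all positive $\ell\in E$.
\item If $x(1)=1$, then $\norm{x-x^\circ}\le2D(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use rescaling, direct sums and the zero vector. For (ii), take pairs $(z+a,z)$ for $(x,y)$ and $(w,w+b)$ for $(y,x')$, possibly in different representations. Put
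\[
Z=\big((z+2a)\oplus w\big)/\sqrt2,\qquad Z'=\big(z\oplus(w+2b)\big)/\sqrt2.
\]
Then $\norm{Z-Z'}^2=2\norm a^2+2\norm b^2$, while
\[
[Z]=[z+a]+[a]+\tfrac12([w]-[z]),\qquad [Z']=[w+b]+[b]+\tfrac12([z]-[w]).
\]
Using $(Z,Z')$ for $(x,x')$ gives the claim. For (iii), use the pair $(z+w,z)$. Item (iv) follows from $[w](\ell)\le2[z](\ell)+2\norm\ell\norm{z-w}^2$. For (v), the distance of $[z]$ from $K$ is at most $|\norm z^2-1|\le\norm{x-[z]}$.
\end{proof}

\subsection{Tensor powers}

\begin{notation}
Functionals on $E^{\odot p}$ carry the norm dual to the minimal tensor norm. Juxtaposition $\alpha\beta$ denotes the symmetrized tensor product of functionals. It is commutative and associative, and $\norm{\alpha\beta}\le\norm\alpha\norm\beta$.
\end{notation}

We will use Taylor's formula in the form of the polynomial identity
\begin{equation}\label{eq:taylor}
X^k=Y^k+k(X-Y)Y^{k-1}+\sum_{p=2}^k(p-1)(X-Y)^2Y^{p-2}X^{k-p}.
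\end{equation}
The factor $1/p$ in the next lemma is what makes our final bound linear in $k$.

\begin{lemma}\label{lem:powers}
Let $y\in K$ and $x,x'\in V$ with $x(1)=x'(1)=1$. Put $d=D(x,y)$ and $d'=D(x',y)$. Then:
\begin{enumerate}
\item $\norm{(x-y)y^{p-1}}\lesssim\sqrt{d/p}+d$ for $p\ge1$.
\item $\norm{(x-y)(x'-y)y^{p-2}}\lesssim(d+d')/p+dd'$ for $p\ge2$.
\item $\norm{(x^\circ)^k-y^k-k(x-y)y^{k-1}}\lesssim kd$ for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove (i) for every $d>D(x,y)$. Choose $w,z$ with
\[
\norm{w-z}^2+\norm{x-[w]}+\norm{y-[z]}<d.
\]
Their squared norms differ from $1$ by less than $d$, so replacing them by nearest unit vectors keeps this sum $\lesssim d$. After adjusting a phase, $w=cz+a$ with $0\le c\le1$, $a\perp z$ and $\norm a^2\lesssim d$. Then $\norm{x-y-2c[z,a]}\lesssim d$, and it remains to bound $[z,a]y^{p-1}$.

The $q$ vectors obtained from $z^{\otimes q}$ by replacing one factor by $a$ are orthogonal. Hence $\norm{[z,a][z]^{q-1}}\le\norm a/\sqrt q$ for every $q\ge1$. Now take $q=\min\{p,\lceil1/d\rceil\}$ and expand $y=[z]+r$, where $\norm r\lesssim d$. Since $q/(q-j)\le j+1\le4^j$ for $0\le j<q$,
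\[
\norm{[z,a]y^{p-1}}\le\norm{[z,a]y^{q-1}}
\le\sum_{j=0}^{q-1}\binom{q-1}j\frac{\norm r^j\norm a}{\sqrt{q-j}}
\le\frac{\norm a}{\sqrt q}(1+2\norm r)^{q-1}\lesssim\sqrt{\frac dq}.
\]
This proves (i). Item (ii) follows by applying (i) with $\lfloor p/2\rfloor$ and $\lceil p/2\rceil$, multiplying, and using the arithmetic--geometric mean inequality.

In (iii), replacing $x$ by $x^\circ$ costs at most $2kd$, and $D(x^\circ,y)\le3d$. If $kd\le1$, then \eqref{eq:taylor} and (ii) give a bound $\lesssim kd+k^2d^2$. If $kd>1$, then the triangle inequality and (i) give a bound $\lesssim1+\sqrt{kd}+kd$.
\end{proof}

\section{Unbiased estimators}\label{sec:est}

In this section we build the measurement by repeatedly doubling the number of sites. We assume $m\ge2$ and use the maximal tensor product. The results then apply to states on the minimal one as well.

\subsection{Definition of estimators}

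\begin{definition}
An \emph{$n$-estimator} is a finite family $(M_s,x_s)$, where the \emph{effects} $M_s\in A^{\otimes n}$ are positive with sum $1$, and the \emph{outputs} $x_s\in V$ satisfy $x_s(1)=1$. Its \emph{mean} is the map $e\mapsto\sum_sx_s(e)\Sym(M_s)$, and it is \emph{unbiased} if this map is $e\mapsto\overline e$. Its \emph{discrepancy} is
\[
\sup_\phi\ \sum_{s,s'}\phi(M_s\otimes M_{s'})\,D(x_s,x_{s'}),
\]
where $\phi$ ranges over the exchangeable states on $A^{\otimes2n}$. We write $\eta(n)$ for the infimum of the discrepancies of unbiased $n$-estimators.
\end{definition}

We regard outputs as random variables, and we will use two consequences of exchangeability repeatedly. First, conditionally on measurements of some sites, the state of the remaining ones is again exchangeable. Second, the output of an unbiased estimator can be substituted for a site:
\begin{equation}\label{eq:subst}
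\sum_sx_s(e)\,\phi(M_sc)=\phi(e^{(i)}c)\qquad(e\in E),
\end{equation}
whenever the measured block, the site $i$ and the sites supporting $c$ are pairwise disjoint. Here $c$ may also involve an additional factor $B$.

\begin{lemma}\label{lem:correct}
We have $\eta(1)\le4m+2$. Moreover, if there are $n$-estimators of discrepancy at most $d$ whose means converge to $e\mapsto\overline e$, then $\eta(n)\le d$.
\end{lemma}

\begin{proof}
Let $\Gamma\colon E\to A^{\otimes n}$ be a unital self-adjoint map of norm at most $c$ with symmetric values. By Auerbach's lemma, $E$ has a self-adjoint basis $(b_j)$ with dual basis $(\beta_j)$, all of norm one. Attach the outputs $\pm cm\beta_j$ to the effects $(1\pm\Gamma(b_j)/c)/(2m)$, and replace each output $x$ by $x+(1-x(1))y_0$ for a fixed $y_0\in K$. This estimator has mean $\Gamma$ and outputs of norm at most $2cm+1$. The inclusion $E\to A$ gives the first claim.

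Now consider an estimator of discrepancy at most $d$ whose mean $\Gamma_0$ is within $\gamma\in(0,1)$ of $e\mapsto\overline e$. With probability $\gamma$, run instead the above estimator for
\[
\Gamma(e)=\overline e+\tfrac{1-\gamma}\gamma\big(\overline e-\Gamma_0(e)\big),\qquad c=2.
\]
The mixture is unbiased. The original output has expected norm at most $1+2d$ by Lemma~\ref{lem:D}(v). Thus the discrepancy increases by $\lesssim\gamma(m+d)$, and we let $\gamma\to0$.
\end{proof}

\subsection{Choosing the observables}

A preliminary estimate $y$ says nothing directly about squares of observables, since these need not lie in $E$. The next lemma selects a basis whose sum of squares is dominated by an element of $E$.

\begin{lemma}\label{lem:design}
Let $y\in K$ and $R>0$. There are a vector $\zeta$ in a representation of $A$, a self-adjoint basis $1,e_1,\dots,e_{m-1}$ of $E$ and an element $\ell\in E$ such that:
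\begin{enumerate}
\item $\norm{y-[\zeta]}\le2m/R$.
\item The element $Q=\sum_je_j^2$ satisfies $Q\le\ell\le R$, and $y(\ell)\le2m$.
\item Every $v\in V$ with $v(1)=0$ has the form $[\zeta,w]$ with $\norm w^2=\sum_jv(e_j)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=2m/R$. The positive functionals $\psi$ on $A$ with $\psi|_E\in y+\epsilon K$ form a weak-* compact convex set $\mathcal C$. Choose $\psi\in\mathcal C$ maximizing the determinant of the real quadratic form $e\mapsto\psi(e^2)$ on $E_{\mathrm{sa}}$. The maximum is positive, as one sees by adding to an extension of $y$ a suitable average of states whose restrictions span $V$.

Let $\zeta$ be the GNS vector of $\psi$, and let $e_0,\dots,e_{m-1}$ be orthonormal for this form, with $e_0$ a multiple of $1$. Then (i) holds, and so does (iii) with $w=\sum_jv(e_j)e_j\zeta$. Differentiating the logarithm of the determinant towards $\psi'\in\mathcal C$ gives $\psi'(e_0^2+Q)\le m$.

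For (ii), consider the finite sublinear functional
\[
p(a)=\inf\Big\{y(\ell)+\epsilon\max_{y'\in K}y'(\ell):\ \ell\in E_{\mathrm{sa}},\ \ell\ge a\Big\}
\]
on $A_{\mathrm{sa}}$. By Hahn--Banach, there is a linear $\psi'\le p$ with $\psi'(Q)=p(Q)$. It is positive because $p(a)\le0$ for $a\le0$. Also $(\psi'|_E-y)/\epsilon$ is bounded by the support function of $K$, so it lies in $K$. Therefore $\psi'\in\mathcal C$ and $p(Q)\le m$. We can thus choose $\ell\ge Q$ with $y(\ell)+\epsilon\norm\ell\le2m$.
\end{proof}

\subsection{Compensating for the disturbance}\label{sec:comp}

We will measure the $\overline{e_j}$ weakly in many small steps. Each step disturbs the sites, and we compensate by changing the observables used in later steps.

Fix $e_j$ and $Q$ as above, a number $\tau>0$ with $\tau\norm Q\le1/16$, and an integer $T\ge1$. Put $\Delta=\tau/T$ and $\theta=\sqrt{(m-1)\Delta}$. Starting from $\Lambda_0=\id_A$, define unital self-adjoint maps $\Lambda_t$ by
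\begin{gather*}
f_{t,j}=\Lambda_t(e_j),\qquad Q_t=\sum_jf_{t,j}^2,\\
\mathcal L_t(a)=\sum_jf_{t,j}\,a\,f_{t,j}-\tfrac12(Q_ta+aQ_t),\qquad
\Lambda_{t+1}=(\id-\Delta\mathcal L_t)\Lambda_t.
\end{gather*}
Let $u_t=\exp(\pm i\theta f_{t,j})$, where the sign and $j$ are uniformly random and independent for different $t$, and put $U_t=u_{t-1}\cdots u_0$. Constants in $O(\Delta)$ and $O(\Delta^2)$ may depend on all fixed data, but not on $t$, $T$ or the state being measured.

\begin{lemma}\label{lem:comp}
For a vector $z$ in a representation of $A$, write $q(z)=\ip{z,Qz}$. For $0\le t\le T$:
\begin{enumerate}
\item $Q_t\le2Q$, and $\Ex\,U_t^*f_{t,j}U_t=e_j+O(\Delta)$.
\item $\Ex\norm{(U_t-1)z}^2\le3\tau q(z)$, and $\Ex\,q(U_tz)\le3q(z)$.
\item The functional $\xi(e)=\ip{z,\Lambda_t(e)z}$ satisfies $D(\xi,[z])\le8\tau q(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Abbreviate $f_j=f_{t,j}$. The row and the column with entries $f_j$ have norm $\norm{Q_t}^{1/2}$. Hence each of the columns
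\[
(Q_tf_jz)_j,\qquad(f_jQ_tz)_j,\qquad\Big(\sum_lf_lf_jf_lz\Big)_j
\]
has norm at most $\norm{Q_t}\norm{Q_t^{1/2}z}$. It follows that $Q_{t+1}\le(1+2\Delta\norm{Q_t})^2Q_t$, and by induction $Q_t\le e^{8\tau\norm Q}Q\le2Q$. Next, the map $a\mapsto\Ex\,u_t^*au_t$ equals $\id+\Delta\mathcal L_t+O(\Delta^2)$, so it sends $f_{t+1,j}$ to $f_{t,j}+O(\Delta^2)$. These maps are contractive, and the errors add up to $O(\Delta)$.

(ii) The element $d_s=1-\Ex u_s$ satisfies $0\le d_s\le\frac\Delta2Q_s\le\Delta Q$. Write
\[
(U_t-1)z=\sum_{s<t}u_{t-1}\cdots u_{s+1}(u_s-\Ex u_s)z-\sum_{s<t}u_{t-1}\cdots u_{s+1}d_sz.
\]
By independence, the terms of the first sum are orthogonal in $L^2$. Each has squared $L^2$-norm at most $2\ip{z,d_sz}\le2\Delta q(z)$. The second sum has norm at most $\tau\sqrt{\norm Qq(z)}\le\frac14\sqrt{\tau q(z)}$. Since $(\sqrt2+\frac14)^2<3$, the first estimate follows. The second follows from $q(U_tz)\le2q(z)+2\norm Q\norm{(U_t-1)z}^2$.

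(iii) Put $g_t=1+\frac\Delta2Q_t$. Then
\[
a-\Delta\mathcal L_t(a)=g_tag_t-\sum_\beta l_\beta al_\beta,
\]
where the $l_\beta$ are $g_t-1$ and the $\sqrt\Delta f_{t,j}$. They satisfy $\sum_\beta l_\beta^2=g_t^2-1\le3\Delta Q$. Expanding the composite gives
\[
\Lambda_t(a)=G_t^*aG_t+\sum_\alpha\pm c_\alpha^*ac_\alpha,\qquad G_t=g_0\cdots g_{t-1},
\]
where the $c_\alpha$ are the products containing at least one $l_\beta$. With $J_t=\sum_\alpha c_\alpha^*c_\alpha$, the pair $(G_tz,z)$ shows that
\begin{equation}\label{eq:GJ}
D(\xi,[z])\le\norm{(G_t-1)z}^2+\ip{z,J_tz}.
\end{equation}
The element $P_t=G_t^*G_t+J_t$ obeys $P_{t+1}=g_tP_tg_t+\sum_\beta l_\beta P_tl_\beta$, so that $\norm{P_t}\le(1+6\Delta\norm Q)^t\le2$. By (i),
\begin{equation}\label{eq:g}
\norm{(g_t-1)z}\le\Delta\sqrt{\norm Qq(z)}.
\end{equation}
As $G_t-1=\sum_{s<t}G_s(g_s-1)$, the first term of \eqref{eq:GJ} is at most $2\tau^2\norm Qq(z)\le\tau q(z)$. Inequality \eqref{eq:g} also gives $g_tQg_t\le(1+\Delta\norm Q)^2Q$. Together with $J_{t+1}\le g_tJ_tg_t+6\Delta Q$, this yields $J_t\le6\tau e^{2\tau\norm Q}Q\le7\tau Q$.
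\end{proof}

\subsection{Doubling the number of sites}

\begin{proposition}\label{prop:double}
For all $n\ge1$ and $0<\delta\le1/16$,
\[
\eta(2n)\lesssim\delta\,\eta(n)+\frac m{\delta n}.
\]
\end{proposition}

\begin{proof}
Take an unbiased $n$-estimator of discrepancy $d$.

\emph{The new estimator.} Run the given estimator on the first $n$ sites, with output $x$. Apply Lemma~\ref{lem:design} with $y=x^\circ$ and $R=\delta n$, and then the construction of Section~\ref{sec:comp} with $\tau=1/n$. On the other $n$ sites, perform successively for $t=0,\dots,T-1$ the measurement with self-adjoint Kraus operators
\[
\kappa_{j,\sigma}=\frac{\cos(n\theta\overline{f_{t,j}})+\sigma\sin(n\theta\overline{f_{t,j}})}{\sqrt{2(m-1)}},\qquad1\le j<m,\quad\sigma=\pm1.
\]
On outcome $(j,\sigma)$, record the vector $Y_t\in\mathbb R^{m-1}$ whose only nonzero coordinate is $Y_t(j)=\sigma(m-1)/(2n\theta)$. Thus $|Y_t|^2\le mT/(4n)$. Direct expansion gives
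\begin{align}
\sum_{j,\sigma}\kappa_{j,\sigma}Z\kappa_{j,\sigma}&=\Ex\,(u_t^{\otimes n})^*Zu_t^{\otimes n},\label{eq:channel}\\
\sum_\sigma\frac{\sigma(m-1)}{2n\theta}\,\kappa_{j,\sigma}^2&=\frac{\sin(2n\theta\overline{f_{t,j}})}{2n\theta}=\overline{f_{t,j}}+O(\Delta),\label{eq:record}
\end{align}
where $Z$ is any bounded operator on a representation space. Define $\xi\in V$ by $\xi(1)=1$ and $\xi(e_j)=\frac1T\sum_tY_t(j)$, and output
\[
X=\delta x+(1-\delta)\xi.
\]
By \eqref{eq:channel}, \eqref{eq:record} and Lemma~\ref{lem:comp}(i), the second stage has mean $e\mapsto\overline e+O(\Delta)$ for every outcome of the first. Hence the new estimator is unbiased up to $O(\Delta)$.

\emph{Two simultaneous runs.} Run it twice on an exchangeable state of $4n$ sites, marking the second run by primes. Condition on both first stages. The remaining $2n$ sites are in an exchangeable state $\chi$, with one-site marginal $\chi_1$. By \eqref{eq:subst}, Lemma~\ref{lem:D}(iv),(v) and Lemma~\ref{lem:design}(ii),
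\begin{equation}\label{eq:Q}
\Ex\chi_1(Q)\le\Ex\chi_1(\ell)=\Ex\,x'(\ell)\le4m+2\delta n\,\Ex D(x^\circ,x')\le4m+6\delta nd.
\end{equation}
The same holds for $Q'$.

Let $\Omega$ be the GNS vector of $\chi$. Exchangeability gives a self-adjoint unitary $F$ that fixes $\Omega$ and implements the transposition of sites $1$ and $n+1$, one from each block. Perform the two second stages simultaneously. Let $\Omega_t$ be the random unit vector obtained by applying the first $t$ Kraus operators of both runs to $\Omega$ and normalizing. Its state is invariant under permutations within each block. Put
\[
\xi_t(e)=\ip{\Omega_t,\Lambda_t(e)^{(1)}\Omega_t},\qquad
\xi_t'(e)=\ip{F\Omega_t,\Lambda_t'(e)^{(1)}F\Omega_t}.
\]
Lemmas~\ref{lem:comp}(iii) and~\ref{lem:D}(ii), in the representation $a\mapsto a^{(1)}$, give
\[
D(\xi_t,\xi_t')\lesssim\tau\ip{\Omega_t,(Q^{(1)}+Q'^{(n+1)})\Omega_t}+\norm{(1-F)\Omega_t}^2.
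\]
The right-hand side is a quadratic form in $\Omega_t$. By \eqref{eq:channel}, its conditional expectation is unchanged if $\Omega_t$ is replaced by $(U_t^{\otimes n}\otimes U_t'^{\otimes n})\Omega$. The unitaries at sites other than $1$ and $n+1$ commute with $F$, and $F\Omega=\Omega$. Therefore
\[
\norm{(1-F)(U_t^{\otimes n}\otimes U_t'^{\otimes n})\Omega}\le2\norm{(U_t^{(1)}-1)\Omega}+2\norm{(U_t'^{(n+1)}-1)\Omega}.
\]
By Lemma~\ref{lem:comp}(ii), the conditional expectation of $D(\xi_t,\xi_t')$ is thus $\lesssim\tau\chi_1(Q+Q')$. Let $\hat\xi=\frac1T\sum_{t<T}\xi_t$. Convexity of $D$ and \eqref{eq:Q} give
\begin{equation}\label{eq:drift}
\Ex D(\hat\xi,\hat\xi')\lesssim m/n+\delta d.
\end{equation}

\emph{The noise.} By \eqref{eq:record}, the expectation of $Y_t(j)$ given all earlier outcomes of both runs is $\xi_t(e_j)+O(\Delta)$. Orthogonality of martingale differences therefore gives
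\[
\xi=\hat\xi+v+O(\Delta),\qquad v(1)=0,\qquad\Ex\sum_jv(e_j)^2\le\frac m{4n}.
\]
Put $\tilde x=x+\frac{1-\delta}\delta v$, so that $X=(1-\delta)\hat\xi+\delta\tilde x+O(\Delta)$. Lemma~\ref{lem:design}(i),(iii) and Lemma~\ref{lem:D}(iii),(v) show that
\[
D(\tilde x,x)\le\frac1{2\delta^2}\sum_jv(e_j)^2+4D(x,x')+\frac{4m}{\delta n}.
\]
The same holds in the second run, so $\Ex D(\tilde x,\tilde x')\lesssim d+m/(\delta^2n)$ by Lemma~\ref{lem:D}(ii). With \eqref{eq:drift} and convexity, we arrive at
\[
\Ex D(X,X')\lesssim\delta d+\frac m{\delta n}+O(\Delta),
\]
uniformly in the state. Letting $T\to\infty$ and applying Lemma~\ref{lem:correct} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:eta}
If $n$ is a power of two, then $\eta(n)\lesssim m/n$.
\end{corollary}

\begin{proof}
For a small universal $\delta$, the proposition gives $\eta(2n)\le\eta(n)/4+cm/n$ with $c$ universal. Hence $a_n=n\eta(n)/m$ satisfies $a_{2n}\le a_n/2+2c$, and $a_1\le5$ by Lemma~\ref{lem:correct}.
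\end{proof}

\section{The finite quantum de Finetti theorem}\label{sec:main}

We first prove an estimate inside $A^{\otimes n}\otimes B$, and then deduce the statement for channels. The last subsection shows that both are sharp.

\subsection{The upper bound}

Write $\Sigma A$ for the state space of $A$. An element $h\in A^{\odot k}\odot B$ defines a function $\mathrm{ev}(h)\in C(\Sigma A,B)$ by $\psi\mapsto h(\psi)=(\psi^{\odot k}\odot\id)(h)$.

\begin{theorem}[Finite quantum de Finetti, analytic version]\label{thm:an}
There is a universal constant $c_0$ with the following property. Let $A$ be a C*-algebra, $E\subseteq A$ an operator system of dimension $m$, and $n\ge1$. Then there are finitely many positive $N_s\in A^{\otimes n}$ with sum $1$, and states $\psi_s\in\Sigma A$, such that
\begin{equation}\label{eq:main}
\Big\lVert\Sym\big(1^{\otimes(n-k)}\otimes h\big)-\sum_sN_s\otimes h(\psi_s)\Big\rVert\le c_0\,\frac{km}n\,\norm h
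\end{equation}
for all $1\le k\le n$, all C*-algebras $B$ and all $h\in E^{\odot k}\odot B\subseteq A^{\otimes k}\otimes B$. This holds for the minimal and for the maximal tensor norm.
\end{theorem}

\begin{proof}
For any choice of $N_s$ and $\psi_s$, the left-hand side is at most $2\norm h$, and it vanishes if $m=1$. So assume $m\ge2$ and $n\ge8$. Let $b$ be the power of two in $(n/16,n/8]$. By Corollary~\ref{cor:eta}, there is an unbiased $b$-estimator $(M_s,x_s)$ of discrepancy $\varepsilon\lesssim m/n$. Put $N_s=\Sym(M_s\otimes1)$, and let $\psi_s$ be a state extending $x_s^\circ$.

By the trivial bound, it suffices to treat $k$ with $k\le n/2$ and $k\varepsilon\le1$. We may take $h$ symmetric and, at the cost of a factor $2$, self-adjoint, with $\norm h\le1$. The element on the left of \eqref{eq:main} is then symmetric and self-adjoint. It is therefore enough to bound its value in an exchangeable state $\phi$ on $A^{\otimes n}\otimes B$.

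Run the estimator on four disjoint blocks, with outputs $X_1,\dots,X_4$. At least $k$ sites remain unmeasured. Put $y=X_3^\circ$ and $d_i=D(X_i,y)$ for $i=1,2$, and let $\mathcal G$ be the event $D(X_3,X_4)\le1/k$. By Lemma~\ref{lem:D}, we have $d_i\le3D(X_i,X_3)$, and on $\mathcal G$ also $d_2\le9D(X_2,X_4)+9/k$. Conditioning on blocks $1$ and $3$ shows that $\Ex[D(X_1,X_3)D(X_2,X_4)]\le\varepsilon^2$. Hence
\begin{equation}\label{eq:good}
\Pr(\mathcal G^c)\le k\varepsilon,\qquad\Ex d_i\le3\varepsilon,\qquad\Ex[\good d_1d_2]\le27(\varepsilon^2+\varepsilon/k)\le54\varepsilon/k.
\end{equation}

Let $\chi_j$ be the state of $j$ unmeasured sites and $B$, conditioned on all four outcomes. For a functional $\alpha$ on $E^{\odot p}$ with $p\le k$, write
\[
\ip\alpha=(\alpha\odot\chi_{k-p})(h).
\]
For either tensor norm we have $|\ip\alpha|\le\norm\alpha$, because slicing $h$ by a state gives an element of $E^{\odot p}$ of minimal norm at most one.

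Put $H_j=\Ex[\good\ip{y^{k-j}}]$. Since $y$ and $\mathcal G$ depend only on blocks $3$ and $4$, the substitution rule \eqref{eq:subst} gives
\[
H_{j+1}=\Ex[\good\ip{X_iy^{k-j-1}}]\quad(i=1,2),\qquad H_{j+2}=\Ex[\good\ip{X_1X_2y^{k-j-2}}].
\]
Applying the linear map $X^jY^{k-j}\mapsto H_j$ to \eqref{eq:taylor}, we obtain
\[
H_k=\Ex\big[\good\ip{y^k+k(X_1-y)y^{k-1}}\big]+\sum_{p=2}^k(p-1)\,\Ex\big[\good\ip{(X_1-y)(X_2-y)y^{p-2}}\big].
\]
By Lemma~\ref{lem:powers}(ii) and \eqref{eq:good}, each term of the sum has absolute value $\lesssim\varepsilon$. By Lemma~\ref{lem:powers}(iii), the first expectation differs from $\Ex[\good\ip{(X_1^\circ)^k}]$ by $\lesssim k\varepsilon$. Removing $\good$ from this expression and from $H_k$ costs at most $2k\varepsilon$. Thus
\[
\big|\phi(1^{\otimes(n-k)}\otimes h)-\Ex\ip{(X_1^\circ)^k}\big|\lesssim k\varepsilon\lesssim km/n.
\]
By exchangeability, these two terms are the values of $\phi$ on the two terms of \eqref{eq:main}.
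\end{proof}

\begin{theorem}[Finite quantum de Finetti, channel version]\label{thm:cat}
Let $A,B,C$ be C*-algebras, and let $\phi\colon A^{\otimes n}\otimes B\to C$ be an exchangeable completely positive unital map, for the minimal or the maximal tensor norm. For every operator system $E\subseteq A$ of dimension $m$, there is a completely positive unital map $\mu\colon C(\Sigma A,B)\to C$ such that, for all $k\le n$, the $k$-site marginal $\phi_k$ satisfies
\[
\big\lVert(\phi_k-\mu\circ\mathrm{ev})|_{E^{\odot k}\odot B}\big\rVert_{\mathrm{cb}}\le c_0\,\frac{km}n.
\]
\end{theorem}

\begin{proof}
Put $\mu(f)=\sum_s\phi(N_s\otimes f(\psi_s))$. For each $r$, use \eqref{eq:main} with $B\otimes\Mat_r$ in place of $B$, and apply the contraction $\phi\otimes\id_{\Mat_r}$.
\end{proof}

\subsection{Consequences}

The limiting case is the universal property in the main theorem of~\cite{FL}. Following that paper, let $A_{\mathbb N}$ be the infinite algebraic tensor power of a pre-C*-algebra $A$, and let $SA\subseteq C(\Sigma A)$ be the $*$-algebra generated by the evaluations.

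\begin{corollary}[Fritz--Lorenzin]
For pre-C*-algebras $A,B,C$ and either tensor norm, every exchangeable completely positive unital map $\phi\colon A_{\mathbb N}\odot B\to C$ equals $\mu\circ\mathrm{ev}$ for a unique completely positive unital $\mu\colon SA\odot B\to C$.
\end{corollary}

\begin{proof}
The marginals of $\phi$ extend to the completions \cite[Section~3.2]{FL}. Any matrix $h$ over $A_{\mathbb N}\odot B$ has its entries in some $E^{\odot k}\odot B$. Letting $n\to\infty$ in Theorem~\ref{thm:cat} gives $\norm{\phi(h)}\le\norm{\mathrm{ev}(h)}$. As $\mathrm{ev}$ maps onto $SA\odot B$, there is a unique linear factorization. It is unital and completely contractive, hence completely positive.
\end{proof}

For $k=1$, the number of observables needed is controlled by $B$. This gives a monogamy inequality that requires no symmetry. We call a state \emph{separable} if it lies in the weak-* closed convex hull of the product states.

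\begin{corollary}\label{cor:mono}
Let $A_1,\dots,A_n$ be C*-algebras, $B$ a finite-dimensional C*-algebra, and $\phi$ any state on $A_1\otimes\dots\otimes A_n\otimes B$. Let $\epsilon_i$ be the norm distance of its marginal $\phi_i$ on $A_i\otimes B$ from the separable states. Then
\[
\sum_{i=1}^n\epsilon_i\lesssim\dim B.
\]
\end{corollary}

\begin{proof}
By Hahn--Banach and subtraction of a constant, there are self-adjoint $h_i\in A_i\otimes B$ of norm at most $2$, nonnegative in all product states, with $\phi_i(h_i)\le-\epsilon_i/2$. Let $A=\bigoplus_iA_i$ and $h=\bigoplus_ih_i$. Then $h\in E\odot B$ with $\dim E\le1+\dim B$, and $h(\psi)\ge0$ for all $\psi\in\Sigma A$. Theorem~\ref{thm:an} gives
\[
\Sym(1^{\otimes(n-1)}\otimes h)\ge-2c_0(1+\dim B)/n.
\]
Project the $i$-th site onto $A_i$ and apply $\phi$. The left-hand side becomes $\frac1n\sum_i\phi_i(h_i)$.
\end{proof}

\subsection{Optimality}

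Like the lower bounds of~\cite{CKMR}, our example uses Young diagrams of nearly rectangular shape. The additional system raises the error to the square of the Hilbert space dimension.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $1\le k\le n$. There are a matrix algebra $B$ and an exchangeable state $\phi$ on $\Mat_d^{\otimes n}\otimes B$ such that
\[
\norm{\phi_k-\sigma}\ge\tfrac1{10}\min\{1,\;kd^2/n\}
\]
for every state $\sigma$ that is separable between $\Mat_d^{\otimes k}$ and $B$.
\end{theorem}

\begin{proof}
Let $P\in\Mat_d$ be a uniformly random projection of rank $r=\lfloor d/2\rfloor$. By Schur--Weyl duality, $\Ex P^{\otimes N}$ acts on the isotypic component with Young diagram $\nu$ as a scalar. Taking traces and using the hook-content formula \cite[Section~I.3]{Mac}, this scalar is
\[
\gamma_\nu=\frac{s_\nu(1^r)}{s_\nu(1^d)}=\prod_{(i,j)\in\nu}\frac{r+j-i}{d+j-i}.
\]
It vanishes exactly when $\nu$ has more than $r$ rows. Choose a diagram $\lambda$ with $n$ boxes, at most $r$ rows and first row $L=\lceil n/r\rceil$. Let $W\subseteq(\C^d)^{\otimes n}$ be its isotypic component, $B=\mathcal B(W)$ and $P_W=P^{\otimes n}|_W$. With $\top$ denoting transposition in an orthonormal basis of $W$, put
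\[
\phi(a\otimes b)=\frac{\tr(\Sym(a)|_W\,b^\top)}{\dim W},\qquad h=\gamma_\lambda^{-1}\,\Ex\big[P^{\otimes k}\otimes P_W^\top\big].
\]
Then $\phi$ is an exchangeable state, obtained by symmetrizing a maximally entangled one. We have $0\le h\le1$ because $\Ex P_W=\gamma_\lambda$. Moreover $\phi_k(h)=1$, because $\Sym(1\otimes P^{\otimes k})P^{\otimes n}=P^{\otimes n}$.

On separable states, $h$ is bounded by the norm of its partial transpose. This is the restriction of $\gamma_\lambda^{-1}\Ex P^{\otimes(k+n)}$ to $(\C^d)^{\otimes k}\otimes W$. By the branching rule, its eigenvalues are of the form $\gamma_\nu/\gamma_\lambda$, where $\nu$ arises from $\lambda$ by adding $k$ boxes. Each added box has $j-i\le L+k-1\le3n/d+k$. Therefore
\[
\sigma(h)\le\Big(1-\frac{d/2}{d+3n/d+k}\Big)^k\le\exp\Big(-\frac{kd^2}{2(d^2+3n+kd)}\Big)\le\exp\Big(-\frac19\min\Big\{1,\frac{kd^2}n\Big\}\Big).
\]
The claim follows from $1-e^{-x}\ge\frac9{10}x$ for $0\le x\le\frac19$.
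\end{proof}

\begin{remark}
For $C=\C$, the state $\mu\circ\mathrm{ev}$ is separable. Taking $E=A=\Mat_d$ with $d=\lfloor\sqrt m\rfloor$, the worst-case error in Theorem~\ref{thm:cat} over operator systems of dimension at most $m$ is therefore at least $\frac1{20}\min\{1,km/n\}$ for $m\ge4$. The same holds for channels with $B=\C$, since the above $\phi$ is the Choi state of $a\mapsto\Sym(a)|_W$. The algebra $\mathcal B(W)$ is large, and we do not know whether the dependence on $\dim B$ in Corollary~\ref{cor:mono} is optimal.
\end{remark}

\appendix
\section{Convex bodies}\label{sec:cones}

A simpler form of the doubling argument works in the setting of~\cite{ZKSP}. Let $E$ and $E'$ now be finite-dimensional real order unit spaces with closed cones, and let $m=\dim E$. A \emph{state} on $E^{\odot n}\odot E'$ is a unital functional that is nonnegative on products of positive elements.

\begin{theorem}
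For $n\ge2$, the marginal on $E\odot E'$ of an exchangeable state has the form $\sigma-\sigma'$, where $\sigma,\sigma'$ are sums of products of positive functionals and $\sigma'(1)\lesssim m^3/n$.
\end{theorem}

In particular, the marginal is within $2\sigma'(1)$ of the separable state $\sigma/\sigma(1)$ in base norm. The rate $1/n$ is optimal by Theorem~\ref{thm:lower}; we make no such claim for the exponent of $m$.

\begin{proof}
Let $D_0$ be the function of Section~\ref{sec:distance} for $A=\C$, and put
\[
D(x,y)=\sup_{0\le\ell\le1}D_0(x(\ell),y(\ell))\qquad(x,y\in E^*).
\]
This function is convex, satisfies Lemma~\ref{lem:D}(ii), and vanishes at $(x,x)$ for positive $x$. By duality of the order unit and base norms, we can fix for each $x$ a decomposition $x=x_+-x_-$ into positive functionals with $x_-(1)=\sup_{0\le\ell\le1}(-x(\ell))$. Then $x_-(1)\le D(x,y)$ for all $y$. Define estimators as before, except that effects are sums of products of positive elements and outputs need not be normalized.

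Take an unbiased $n$-estimator of discrepancy at most $d>0$, with output $x$. In the compact set $\{\ell/\sqrt{x_+(\ell)+d}:0\le\ell\le1\}$, choose a basis $e_j=\ell_j/\sqrt{x_+(\ell_j)+d}$ of maximal absolute determinant. By Cramer's rule, every element of the set has coordinates in $[-1,1]$. Let $(\beta_j)$ be dual to $(\ell_j)$. On each of $n$ further sites, choose $j$ uniformly and measure $(\ell_j,1-\ell_j)$, recording $m\beta_j$ or $0$ respectively. Let $\xi$ be the average record. The estimator with output $\delta x+(1-\delta)\xi$ is unbiased.

In two simultaneous runs, the records at each step have the same conditional expectation, namely the conditional state of an unmeasured site. Hence $\xi=\hat\xi+v$ and $\xi'=\hat\xi+v'$, where $\hat\xi$ is a state and $v,v'$ are averages of martingale differences. As in \eqref{eq:Q},
\[
\Ex\,v(e_j)^2\le\frac mn\,\Ex\frac{x'(\ell_j)}{x_+(\ell_j)+d}\le\frac mn\,\Ex\frac{2x_+(\ell_j)+2D(x,x')}{x_+(\ell_j)+d}\le\frac{4m}n.
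\]
So $\sup_{0\le\ell\le1}v(\ell)^2/(x_+(\ell)+d)\le m\sum_jv(e_j)^2$ has expectation at most $4m^3/n$. Lemma~\ref{lem:D}(iii) for $D_0$, with $z=\sqrt{x_+(\ell)+d}$, now gives
\[
\Ex D\big(x+\tfrac{1-\delta}\delta v,\,x\big)\lesssim d+\frac{m^3}{\delta^2n}.
\]
As in Proposition~\ref{prop:double}, the new discrepancy is $\lesssim\delta d+m^3/(\delta n)$.

The one-site measurement above, with $x=0$ and $d=1$, is an unbiased estimator of discrepancy at most $2m$. The induction of Corollary~\ref{cor:eta} thus yields an unbiased estimator $(M_s,x_s)$ on at most $n/2$ sites with discrepancy $\lesssim m^3/n$. The marginal of an exchangeable state $\phi$ equals $\sum_sx_s\odot\phi(M_s\odot\,\cdot\,)$, and splitting each $x_s$ into $(x_s)_+-(x_s)_-$ gives the claim.
\end{proof}

\end{document}
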